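# Physics-Informed Quantum Latent Spaces: Solving strongly nonlinear differential equations without grids or training

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a quantum algorithm that solves nonlinear reaction–diffusion equations in a latent space, in any dimension $d$, with a proven bound on its total cost. As in the protocol of Paine, Elfving and Kyriienko, the solution is a state overlap and no grid is evaluated. Here the latent state obeys a linear equation and needs no training. Nonlinearity enters through small Hermitian matrices instead of postselected products of states. For reaction terms of degree at most three, we estimate the solution at time $T$ to error $\varepsilon$ with $O(e^{\mu T}/\varepsilon)$ queries to the initial data, where $\mu\ge0$ bounds the slope of the reaction from above. This count does not depend on $d$, on the resolution, or on the strength of a damping nonlinearity. The gate overhead is polynomial in $d$, $T$ and that strength, so no weak-nonlinearity condition is needed. For the Allen–Cahn family we prove that the query count is optimal and that classical algorithms need at least its square. We also treat higher degrees, stationary problems and matrix-valued fields.

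## I. Introduction

Grid and spectral solvers for differential equations generally have a cost exponential in the dimension $d$. For reaction–diffusion equations, branching diffusions [1] and multilevel Picard iteration [2,3] avoid the grid. The latter reaches error $\varepsilon$ at cost $\mathrm{poly}(d)\,\varepsilon^{-2-\delta}$ for any $\delta>0$. However, the constants in these bounds grow at least exponentially in the product of the time horizon and the Lipschitz constant of the nonlinearity. Physics-informed neural networks [4] are more flexible, but rely on non-convex training.

Most rigorous quantum solvers for nonlinear problems use Carleman linearization. Its standard guarantees require the nonlinearity to be weaker than the linear dissipation [5–7]. For reaction–diffusion equations this is the condition $R_D<1$ of Ref. [6]. Shifting the expansion point [8] and analytic continuation [9] enlarge the region of convergence, although resummation beyond a pole can make postselection very unlikely [10]. The quantum Newton method of Ref. [11] costs $O(\varepsilon^{-1-\delta})$, given a starting point from which Newton's method converges quadratically. Noise-driven systems can be treated by other means [12].

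Building on differentiable quantum circuits [13], Paine, Elfving and Kyriienko [14] proposed to represent each term of an equation by a latent quantum state and the solution by an overlap. Their loss contains no sum over grid points. Their protocol has no error or runtime guarantee, and its Fourier multiplier succeeds with probability at most the inverse of the grid size (Sec. III C). They left open a training-free treatment of nonlinear equations and the question of a gain in high dimensions. Later work replaced training by ground-state preparation [15], obtained well-conditioned spectral systems for linear problems [16], and improved the success probability of products [17].

Here we answer both questions for reaction–diffusion equations. The new ingredient is a latent encoding in which a damping cubic term does not increase the weight passed from one level of nesting to the next. The nonlinearity can then be nested many times at polynomial cost.

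Several tools are borrowed. Writing a polynomial as an entry of an inverse matrix is standard in realization theory [18], and the associated factorization of divided differences is standard for operator Lipschitz functions [19]. Evaluating a recursion with a tree Hamiltonian goes back to Ref. [20]. Composition without a constant loss per level is the principle behind span programs [21] and transducers [22], which were recently applied to linear differential equations [23].

Section II states the main theorem and builds the protocol. Section III encodes the nonlinearity. Section IV gives examples and lower bounds. The appendices contain the error analysis and the circuits.

## II. The protocol

### A. Generic overview

Consider $\partial_tf=\Delta f-\lambda f^3$, and follow a Brownian path backwards from $(T,x)$. At random times a nonlinear map $F$ acts on the field, and between these times the field is averaged. Thus $f(T,x)$ is a nested expression of depth about $\lambda T$. Forming a cube from three copies at each level has a cost exponential in this depth, as does any method that loses a constant factor per level.

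We instead write $F(a)$ as an entry of $(M-aJ)^{-1}$, for small matrices $M$ and $J$. The argument $a$ is itself an entry of an inverse matrix from the next level, and it can be substituted by coupling the two matrices. The whole problem becomes one linear equation $H|\psi\rangle=|c\rangle$, and the solution is the overlap $\langle c|\psi\rangle$.

The cost of measuring this overlap is set by the squared norm of $|\psi\rangle$, and no spectral gap is needed. Each level multiplies the weight that it passes on by some factor $\omega$. For a damping cubic term we achieve $\omega=1$.

### B. Technical overview

We consider

$$
\partial_tf=\nu\Delta f+\varphi(t,x,f),\qquad f(0,x)=f_{\rm in}(x),\qquad \varphi(t,x,a)=\sum_{k=0}^pc_k(t,x)\,a^k, \tag{1}
$$

for $x\in\mathbb R^d$, $0\le t\le T$ and $\nu\ge0$. Periodic problems are included. We make three assumptions.

1. *Bounded range.* We have $|f_{\rm in}|\le1$ and $\varphi(t,x,1)\le0\le\varphi(t,x,-1)$. Any other invariant interval can be rescaled to $[-1,1]$.
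2. *Regularity.* The real functions $f_{\rm in}$ and $c_k$ are bounded and $K$-Lipschitz in the $\ell^1$ norm.
3. *Access.* The initial data form an overlap model $f_{\rm in}(x)=\langle0|O_x|0\rangle$, with $O_x$ Hermitian and unitary. A query applies $O_x$, optionally controlled, with $x$ held in a binary register. A circuit of size $G\,\mathrm{poly}(b)$ computes the $c_k$ to $b$ bits, and $G$ also bounds the width of $O_x$.

If $f_{\rm in}$ is computable, one can take $O_x=f_{\rm in}Z+(1-f_{\rm in}^2)^{1/2}X$. The real part of any overlap $\langle0|V_x|0\rangle$ also has this form: use $|0\rangle\langle1|\otimes V_x+|1\rangle\langle0|\otimes V_x^\dagger$, conjugated by a Hadamard gate on the extra qubit.

Two parameters, assumed known, set the cost. The *growth rate* $\mu$ is the least non-negative number such that, for all $(t,x)$,

$$
\max_{|a|\le1}\,(c_1+2c_2a+3c_3a^2)+\sum_{k\ge4}k|c_k|\le\mu. \tag{2}
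$$

For $p\le3$ this is $\mu=\max(0,\sup\partial_a\varphi)$, so negative slopes do not contribute. The *total strength* is $\Gamma=\Lambda T\ge1$, where $\Lambda=C_p(1/T+\sup\sum_k|c_k|)$ and $C_p$ is a sufficiently large constant.

**Theorem 1.** *Let $0<\varepsilon<1$ and $Q=e^{\mu T}/\varepsilon$. For any $x$, a quantum algorithm estimates $f(T,x)$ to within $\varepsilon$, with probability at least $2/3$, using*

$$
O(Q)\ \text{queries},\qquad \tilde O\big(Q\,\Gamma\,(d\,\Gamma+G)\big)\ \text{other gates},\qquad \tilde O(d\,\Gamma+G)\ \text{qubits}.
$$

Constants depend only on $p$. The tilde hides a polynomial in $\log(2+Q+\Gamma+d+K+\nu+T+1/T+\|x\|_1)$.

*Renewal form.*—Put $\Phi(t,x,a)=a+\varphi(t,x,a)/\Lambda$ and $\rho=1+\mu/\Lambda$. For large enough $C_p$ we have $0\le\partial_a\Phi\le\rho\le2$ on $[-1,1]$. By the first assumption, $\Phi$ then maps this interval into itself. Duhamel's formula for $\nu\Delta-\Lambda$ gives

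$$
f(t,x)=\mathbb E\Big[\mathbf 1_{s>t}\,f_{\rm in}(x+X_t)+\mathbf 1_{s\le t}\,\Phi\big(z',f(z')\big)\Big],\qquad z'=(t-s,\,x+X_s). \tag{3}
$$

Here $s$ is exponentially distributed with rate $\Lambda$, and $X_s=\sqrt{2\nu s}\,\xi$ for an independent standard Gaussian vector $\xi$. The $m$-th iterate of the right-hand side has Lipschitz constant at most $(2\Gamma)^m/m!$ in the supremum norm. Hence Eq. (3) has a unique solution with values in $[-1,1]$, the mild solution of Eq. (1).

*Workflow.*—The proof of Theorem 1 has four steps.

1. Express $\Phi$ as an average of matrix blocks (Lemma 1).
2. Round and truncate Eq. (3) (Lemma 2).
3. Couple the blocks into a linear latent equation whose solution has bounded norm (Lemmas 3 and 4).
4. Convert the overlap into a phase and measure it (Lemma 5).

### C. Function representation

*Blocks.*—A *block* for a function $F$ consists of a real symmetric matrix $M$ and a diagonal matrix $J$ with entries $\sigma_i\in\{0,\pm1\}$. For every $a\in[-1,1]$ there must be a real vector $|w(a)\rangle$ with

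$$
(M-aJ)|w(a)\rangle=|0\rangle,\qquad\langle0|w(a)\rangle=F(a). \tag{4}
$$

Indices with $\sigma_i\ne0$ are called *slots*. The block has *weight* $\omega$ if $\|Jw(a)\|^2\le\omega$ for all such $a$.

**Lemma 1.** *For every $(t,x)$ there are blocks $(M_j,J_j)$ for functions $F_j$, with weights $\omega_j$, and probabilities $\pi_j$, such that*

$$
\sum_j\pi_jF_j(a)=\Phi(t,x,a),\qquad\sum_j\pi_j\omega_j\le\rho. \tag{5}
$$

*The $J_j$ do not depend on $(t,x)$. The number of blocks, their dimensions, $\|M_j\|$ and $\|w_j(a)\|^2$ are bounded by a constant $C=C(p)$.*

We prove this in Sec. III.

*Discrete paths.*—Fix a precision of $b$ bits and put $\tau=2^{-b}T$. From a point $z=(t,x)$, with $t$ a multiple of $\tau$, draw a sample $y$ as follows. Round the waiting time $s$ up to a multiple of $\tau$, merging all values above $T$. Generate the Gaussian displacement from $db$ random bits (Appendix A).

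If $s>t$, the sample *stops* at a position $x_y$. Otherwise it *reacts* at a point $z_y$, and it also contains a label $j$ drawn with probability $\pi_j(z_y)$. This defines a finite distribution $P(y|z)$. Set $f_0=0$ and

$$
f_m(z)=\sum_{y\ \rm stops}P(y|z)\,f_{\rm in}(x_y)+\sum_{y\ \rm reacts}P(y|z)\,F_j\big(f_{m-1}(z_y)\big). \tag{6}
$$

The sum over $j$ produces $\Phi$, so $|f_m|\le1$ for every $m$.

Let $\mathcal N$ be the number of reactions along one path from $(T,x)$. It is binomial, with $2^b$ trials and success probability $1-e^{-\Lambda\tau}\le2^{-b}\Gamma$. Its generating function and a union bound give

$$
\mathbb E\,\rho^{\mathcal N}\le e^{\mu T},\qquad\mathbb E\,\mathcal N\rho^{\mathcal N-1}\le\Gamma e^{\mu T},\qquad\Pr(\mathcal N\ge D)\le\Gamma^D/D!. \tag{7}
$$

**Lemma 2.** *For $D=\lceil4e\Gamma+\log_2(4/\varepsilon)\rceil$ and a suitable $b=\tilde O(1)$, we have $|f_D(T,x)-f(T,x)|\le\varepsilon/2$.*

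The proof is in Appendix A.

*The latent equation.*—We define a space $\mathcal H_m(z)$, a Hermitian operator $H_m(z)$ and two vectors by recursion. For $m=0$ all of them are zero. For $m\ge1$ we take direct sums over samples:

$$
H_m(z)=\bigoplus_yH_y,\qquad|c_m(z)\rangle=\bigoplus_y\sqrt{P(y|z)}\,|0\rangle,\qquad|\psi_m(z)\rangle=\bigoplus_y\sqrt{P(y|z)}\,|\psi_y\rangle. \tag{8}
$$

If $y$ stops, its summand is the data register, which we call a *leaf*. We set $H_y=O_{x_y}$ and $|\psi_y\rangle=O_{x_y}|0\rangle$.

If $y$ reacts, its summand is the space of block $j$ together with one copy of $\mathcal H_{m-1}(z_y)$ for each slot $i$. Write $H'_i$, $|c'_i\rangle$ and $|\psi'_i\rangle$ for the objects of level $m-1$ on copy $i$. With $a=f_{m-1}(z_y)$ and $w=w_j(a)$, set

$$
H_y=M_j+\sum_{i\ \rm slot}\Big(|i\rangle\langle c'_i|+|c'_i\rangle\langle i|+\sigma_iH'_i\Big),\qquad|\psi_y\rangle=|w\rangle-\sum_{i\ \rm slot}\sigma_i\langle i|w\rangle\,|\psi'_i\rangle. \tag{9}
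$$

The operator contains only the data and the coefficients. The unknown solution occurs only in $|\psi\rangle$, which is never prepared.

**Lemma 3.** $H_m(z)|\psi_m(z)\rangle=|c_m(z)\rangle$ *and* $\langle c_m(z)|\psi_m(z)\rangle=f_m(z)$.

*Proof.* We use induction on $m$. On a leaf, $O_x^2=1$ gives $H_y|\psi_y\rangle=|0\rangle$, and $\langle0|\psi_y\rangle=f_{\rm in}(x_y)$.

For a reaction, the component of $H_y|\psi_y\rangle$ in copy $i$ is $\langle i|w\rangle\big(|c'_i\rangle-H'_i|\psi'_i\rangle\big)=0$. Its component in the block is

$$
M_j|w\rangle-\sum_i\sigma_i\langle i|w\rangle\langle c'_i|\psi'_i\rangle|i\rangle=(M_j-aJ_j)|w\rangle=|0\rangle.
$$

Also $\langle0|\psi_y\rangle=F_j(a)$. Equations (6) and (8) now give both claims. ∎

From here on, $H$, $|c\rangle$, $|\psi\rangle$ and $f_D$ refer to $m=D$ and $z=(T,x)$.

**Lemma 4.** *The squared norm of $|\psi\rangle$ is at most $e^{\mu T}$ on the leaves, and at most $C\Gamma e^{\mu T}$ on the blocks.*

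*Proof.* Call these squared norms $L_m(z)$ and $V_m(z)$ at level $m$. By Eq. (9), a reaction passes a total weight $\|J_jw\|^2\le\omega_j$ to its copies. The copies do not depend on $j$, so we can sum over $j$ using Eq. (5):

$$
L_m(z)\le\mathbb E\big[\mathbf 1_{\rm stop}+\mathbf 1_{\rm react}\,\rho L_{m-1}(z_y)\big],\qquad V_m(z)\le\mathbb E\big[\mathbf 1_{\rm react}\big(C+\rho V_{m-1}(z_y)\big)\big].
$$

Induction gives $L_D\le\mathbb E\rho^{\mathcal N}$ and $V_D\le C\,\mathbb E\sum_{k<\mathcal N}\rho^k\le C\,\mathbb E\,\mathcal N\rho^{\mathcal N-1}$. Now apply Eq. (7). ∎

*From the overlap to a phase.*—Add a root state $|R\rangle$. Put $W=(1+C)e^{\mu T}$ and $\eta^2=1/(7200\,W)$. Let $S$ be the diagonal operator equal to $\eta$ on the root, $\sqrt\Gamma$ on the blocks and $1$ on the leaves. Lemma 4 gives $\|S^{-1}\psi\|^2\le W$. Split

$$
S\big(H+|R\rangle\langle c|+|c\rangle\langle R|\big)S=A+B, \tag{10}
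$$

where $B$ collects the operators $\pm O_x$ on the leaves. The remainder $A$ does not depend on the initial data.

With the Cayley transform $\mathcal C(Y)=(1-iY)(1+iY)^{-1}$, define $U=\mathcal C(B)\,\mathcal C(A)$. This is a unitary Peaceman–Rachford step [24]. Since $\mathcal C(\pm O_x)=\mp iO_x$, it uses exactly one query.

**Lemma 5.** *There is a vector $|\chi\rangle\perp|R\rangle$ with $\|\chi\|\le1/60$ such that*

$$
U\big(|R\rangle+|\chi\rangle\big)=e^{i\theta}|R\rangle+|\chi\rangle,\qquad\theta=2\arctan(\eta^2f_D). \tag{11}
$$

*Proof.* Let $|\phi\rangle=|R\rangle-\eta S^{-1}|\psi\rangle$ and $B'=B+\eta^2f_D|R\rangle\langle R|$. Lemma 3 gives $(A+B')|\phi\rangle=0$, and hence $(1\pm iA)|\phi\rangle=(1\mp iB')|\phi\rangle$. Therefore $\mathcal C(A)$ sends $(1-iB')|\phi\rangle$ to $(1+iB')|\phi\rangle$, and $\mathcal C(B')$ sends it back.

Moreover, $\mathcal C(B')=e^{-i\theta|R\rangle\langle R|}\,\mathcal C(B)$. Dividing the fixed vector by its root component $1-i\eta^2f_D$ gives Eq. (11), with

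$$
|\chi\rangle=-\frac{\eta\,(1-iB)S^{-1}|\psi\rangle}{1-i\eta^2f_D},\qquad\|\chi\|^2\le2\eta^2W=\frac1{3600}.\qquad∎
$$

In the language of Ref. [22], $U$ is a transducer with catalyst $|\chi\rangle$. Appendix B recovers $f_D$ to within $\varepsilon/2$ from $O(Q)$ applications of $U$. Appendix C implements each application with $\tilde O(\Gamma(d\Gamma+G))$ gates. Together with Lemma 2, this proves Theorem 1.

### D. Generalizations

*Scaled data.*—The models of Ref. [14] carry a scale factor, $f_{\rm in}=\alpha\langle0|O_x|0\rangle$. For $\alpha\ge1$, use $H_y=O_x/\alpha$ and $|\psi_y\rangle=\alpha O_x|0\rangle$ on the leaves. Take $S=\sqrt\alpha$ on the leaves and $S=\sqrt{\Gamma/\alpha}$ on the blocks. Then $B$ is unchanged and $W$ becomes $\alpha W$, so $O(\alpha Q)$ queries suffice.

*Stationary problems.*—Suppose that $p\le3$, that $\varphi$ does not depend on time, and that $\partial_a\varphi\le-\gamma<0$ on $[-1,1]$. The stability bound of Appendix A then holds with $-\gamma$ in place of $\mu$. Hence $f(t,\cdot)$ is within $2e^{-\gamma t}$ of the solution of $\nu\Delta f+\varphi(x,f)=0$. Take $T=\gamma^{-1}\ln(4/\varepsilon)$ and $\mu=0$ in Theorem 1. The gate count is $\tilde O(\kappa(d\kappa+G)/\varepsilon)$, where $\kappa=1+\sup\sum_k|c_k|/\gamma$.

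*Systems of equations.*—Let $f$ take values in Hermitian $2^n\times2^n$ matrices, with scalar $c_k$ and $f_{\rm in}=(\langle0|\otimes1)O_x(|0\rangle\otimes1)$. Tensor the latent space with these $n$ qubits. Define $w(a)$ by functional calculus, and apply $\langle i|w(a)\rangle$ before $\psi'_i$ in Eq. (9). Lemmas 3 and 4 then hold as operator identities and operator-norm bounds. Equation (4) gives

$$
F(a)-F(a')=w(a')^\dagger\big[J\otimes(a-a')\big]w(a). \tag{12}
$$

Thus $\Phi$ is $\rho$-Lipschitz in operator norm, and Appendix A carries over. Coupling the root to $|c\rangle|v\rangle$ estimates $\langle v|f(T,x)|v\rangle$ at the cost in Theorem 1, with the preparation of $|v\rangle$ counted in $G$.

*Returning a quantum model.*—Reduce the failure probability to $\varepsilon$ by taking medians, and run the algorithm coherently in $x$. Rotate an ancilla to have amplitude equal to the estimate, clipped to $[-1,1]$, and uncompute. The resulting overlap is the mean of the estimate, which is within $3\varepsilon$ of $f(T,x)$. The output is therefore again an overlap model, with a uniform error bound.

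## III. Model encoding

We now prove Lemma 1. A *decomposition* of a polynomial is an identity

$$
\varphi(a)=\sum_jr_j\,[F_j(a)-a],\qquad r_j\ge0, \tag{13}
$$

where each $F_j$ has a block. Its *exponent* is $\sum_jr_j(\omega_j-1)$. Exponents add when decompositions are added. We seek an exponent equal to the left side of Eq. (2).

### A. Monomial encoding

*Affine terms.*—The constants $F=\pm1$ have one-dimensional blocks $M=\pm1$, $J=0$, of weight $0$. For $k\in\{1,2\}$, the function $F=ka$ has a block of weight $k$:

$$
M-aJ=\begin{pmatrix}0&k^{-1/2}\\k^{-1/2}&-a\end{pmatrix},\qquad w=(ka,\ k^{1/2})^{\mathsf T}.
$$

To represent $g+ca$, give $F=\pm1$ the rates $(|g|+|c|\pm g)/2$, and give $F=2a$ the rate $|g|+|c|+c$. The exponent is $c$, including its sign.

*Powers.*—For $k\ge2$, use the basis $|0\rangle,|e_0\rangle,\dots,|e_{k-1}\rangle$ and set

$$
M=|0\rangle\langle e_0|+|e_0\rangle\langle0|+\sum_{i=1}^{k-1}|e_i\rangle\langle e_{k-i}|,\qquad J=\sum_{i=0}^{k-1}|e_i\rangle\langle e_{k-1-i}|,\qquad|w\rangle=a^k|0\rangle+\sum_{i=0}^{k-1}a^i|e_i\rangle.
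$$

Row $0$ of $(M-aJ)w$ equals $1$, and row $e_i$ equals $a^{k-i}-a\cdot a^{k-1-i}=0$. An orthogonal change of the $e_i$ makes $J$ diagonal. This is a block for $a^k$ of weight $k$. Negating $M$, $J$ and $w$ gives one for $-a^k$.

To represent $c_ka^k$, use the block of the appropriate sign at rate $|c_k|$ and add the affine term $|c_k|a$. Every polynomial therefore has a decomposition with exponent

$$
c_1+\sum_{k\ge2}k|c_k|. \tag{14}
$$

If the degree is at most three and $c_3\ge0$, this equals the maximal slope on $[-1,1]$, attained at an endpoint. For the damping term $-\lambda a^3$ it equals $3\lambda$, although the maximal slope is zero.

### B. Cubic encoding

*The damping block.*—Fix $a_0\in[-1,1]$ and write $u=a-a_0$. Take $J=\mathrm{diag}(0,1,-1,-1)$ and

$$
M-aJ=\begin{pmatrix}0&1&0&1\\1&-u&0&0\\0&0&u&-3\\1&0&-3&u\end{pmatrix},\qquad w=\begin{pmatrix}u-u^3/9\\1-u^2/9\\u/3\\u^2/9\end{pmatrix}. \tag{15}
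$$

Multiplying out gives $(M-aJ)w=(1,0,0,0)^{\mathsf T}$, so this is a block for $F(a)=u-u^3/9$. Since $u^2\le4$,

$$
\|Jw\|^2=\Big(1-\frac{u^2}9\Big)^2+\frac{u^2}9+\frac{u^4}{81}=1-\frac{u^2}9\Big(1-\frac{2u^2}9\Big)\le1. \tag{16}
$$

The identity $-\lambda u^3=9\lambda[F(a)-a]+9\lambda a_0$ now shows that $-\lambda(a-a_0)^3$ has exponent zero for every $\lambda\ge0$.

*General polynomials.*—Let $\varphi_3$ be the part of $\varphi$ of degree at most three, and put $\lambda=\max(-c_3,0)$. For any $a_0$, define $q$ by

$$
\varphi_3(a)=q(a)-\lambda(a-a_0)^3. \tag{17}
$$

The cubic coefficient of $q$ is non-negative. By Eqs. (14) and (16), $\varphi_3$ has a decomposition with exponent $\max q'$.

If $\lambda=0$, then $q=\varphi_3$. If $\lambda>0$, choose $a_0$ to maximize $\varphi_3'$ on $[-1,1]$; it is $c_2/(3\lambda)$ clipped to this interval. Then $q'$ is the tangent line to $\varphi_3'$ at $a_0$. This line is horizontal if $a_0$ is interior, and otherwise it is largest at the endpoint $a_0$. In all cases $\max q'=\max\varphi_3'$.

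Adding the higher powers gives a decomposition of $\varphi$ with exponent at most $\mu$ and total rate $O(\sum_k|c_k|)$. For large enough $C_p$ this rate is at most $\Lambda$. Set $\pi_j=r_j/\Lambda$, and give the remaining probability to $F=a$. Equation (5) follows, which proves Lemma 1. ∎

### C. Comparing the encodings

The Fourier multiplier of Ref. [14] adds the frequencies of two $N$-qubit states and projects both inputs onto uniform superpositions. For unit vectors $g$ and $h$, the surviving vector is $2^{-N}\sum_{j,k}g_jh_k|j+k\rangle$. Young's inequality gives $\|g*h\|_2\le\|g\|_1\|h\|_2\le2^{N/2}$. The success probability is thus at most $2^{-N}$, or $2^{-Nd}$ in $d$ dimensions. The grid size returns in the number of repetitions.

Both block encodings avoid this loss. For $-\lambda f^3$, however, the monomial encoding leaves a factor $e^{3\lambda T}$ in the cost. The cubic encoding removes it.

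By Eq. (12), the weight of a block is at least the Lipschitz constant of its function. No decomposition can therefore have an exponent below $\max\varphi'$. For $p\le3$ ours attains this limit.

## IV. Results

### A. Strongly nonlinear example

Consider

$$
\partial_tf=\nu\Delta f+g(t,x)-\lambda f^3,\qquad|g|\le\lambda. \tag{18}
$$

Here $\mu=0$ and $\Gamma=O(1+\lambda T)$. Theorem 1 uses $O(1/\varepsilon)$ queries for all $\lambda$, $T$ and $d$. If $G=O(d)$, it uses $\tilde O\big(d(1+\lambda T)^2/\varepsilon\big)$ gates.

On a periodic domain the linear part has a zero eigenvalue, so the dissipation conditions of Refs. [5,6] fail for every $\lambda>0$. We are not aware of an earlier bound for Eq. (18), quantum or classical, that is polynomial in all of $d$, $\lambda T$ and $1/\varepsilon$.

The same costs hold for $\partial_tu=\nu\Delta u+g-\lambda u^2$ with $0\le u\le1$ and $0\le g\le\lambda$, by the substitution $f=2u-1$. This family contains the equation $u'+u^2=0$ used as a test in Ref. [14].

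### B. Allen–Cahn example and optimality

For $\varphi=\mu a-\lambda a^3$ with $0\le\mu\le\lambda$, the growth rate is $\mu$. The factor $e^{\mu T}$ is then unavoidable.

**Theorem 2.** *Take this reaction with $\lambda,\nu,T>0$, in any dimension. Suppose that $\varepsilon\le1/16$ and $\lambda\varepsilon^2\min(2T,1/\mu)\le1/16$. Estimating $f(T,0)$ to within $\varepsilon$ with probability $2/3$ requires, in the worst case, $\Omega(Q)$ quantum queries. A classical randomized algorithm requires $\Omega(Q^2)$ evaluations of $f_{\rm in}$. Both bounds hold for data with $K$ polynomial in $Q$, $\lambda$, $1/\nu$ and $1/T$.*

*Proof.* Take signs $\zeta_1,\dots,\zeta_n$ with mean $\bar\zeta$. Let $f_{\rm in}$ depend only on $x_1$, with period $h$. Each period consists of $n$ adjacent tents of equal width, with heights $\zeta_1,\dots,\zeta_n$. Then $f_{\rm in}$ has mean $\bar\zeta/2$, and $K=2n/h$. Let $O_x$ be $\zeta_i$ times the known reflection for the positive tent at $x$. One query to the data then costs one query to the signs.

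Let $\bar f(t)$ be the spatially constant solution with $\bar f(0)=\bar\zeta/2$. If $|\bar\zeta|\ge8/Q$, solving the linear equation for $\bar f^{-2}$ gives

$$
\bar f(T)^{-2}=\frac{4e^{-2\mu T}}{\bar\zeta^2}+2\lambda\int_0^Te^{-2\mu s}\,ds\le\frac1{8\varepsilon^2}.
$$

So $\bar f(T)$ has the sign of $\bar\zeta$ and modulus greater than $2\varepsilon$.

Put $t_0=\min\{T,1/(8\lambda Q)\}$ and $h^2=\nu t_0/\ln Q$. At time $t_0$, the heat flow of $f_{\rm in}$ differs from its mean by at most

$$
2\sum_{k\ge1}e^{-4\pi^2k^2\nu t_0/h^2}\le\frac1{4Q}.
$$

Since $|\varphi|\le\lambda$, the reaction contributes at most $\lambda t_0$ to each of $f$ and $\bar f$ up to this time. Hence $\|f(t_0)-\bar f(t_0)\|_\infty\le1/(2Q)$. Stability (Appendix A) gives $|f(T,0)-\bar f(T)|\le\varepsilon/2$. An $\varepsilon$-estimate therefore reveals the sign of $\bar\zeta$ whenever $|\bar\zeta|\ge8/Q$.

For the quantum bound, let $n$ be the largest odd integer not exceeding $Q/8$. The promise always holds, so the algorithm computes the majority of $n$ bits. This requires $\Omega(n)$ quantum queries [25].

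For the classical bound, take $n=\lceil Q^4\rceil$ independent signs, all of mean $12/Q$ or all of mean $-12/Q$. By Chebyshev's inequality, the promise holds with the corresponding sign except with probability at most $1/(16Q^2)$. Each evaluation reveals at most one sign and adds $O(Q^{-2})$ to the relative entropy between the two transcripts. By Pinsker's inequality, $\Omega(Q^2)$ evaluations are needed. ∎

## V. Discussion

Compared with Ref. [14], the protocol keeps the overlap model and the absence of a grid. It removes training and postselected multiplication, and its cost bound includes the readout. Compared with Carleman solvers [5–7], it needs no relation between nonlinearity and linear dissipation. Compared with the Newton method [11], it needs no initial guess, and its query count is linear in $1/\varepsilon$. These solvers take amplitude-encoded inputs, whereas we use pointwise access and measure additive error.

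The result is consistent with the exponential lower bound for general strongly nonlinear equations [5]. That bound rests on the separation of nearby solutions, which is what $e^{\mu T}$ measures. For $p\le3$, Theorems 1 and 2 show that the maximal growth rate of perturbations is the only source of exponential cost.

There are several limits. The heuristic of Ref. [14] applies to more equations than Eq. (1), and we do not treat gradient nonlinearities or data-fitting terms. For $p\ge4$, the rate in Eq. (2) can exceed the maximal slope. The gate count is not known to be optimal, and the circuits require fault tolerance. Finally, the proven advantage over all classical algorithms is quadratic. The exponential improvement in $\lambda T$ is over published bounds.

## VI. Conclusion

Polynomial reaction–diffusion equations can be rewritten, to any accuracy, as a single linear equation in a latent space of path histories. A four-dimensional block encodes cubic damping without increasing the weight passed between levels. The resulting solver needs no grid or training, has a cost polynomial in the dimension and in the strength of the damping, and is query-optimal for the Allen–Cahn family. Whether the maximal slope also governs the cost for higher degrees remains open.

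## Appendix A: Discretization error

*Stability and regularity.* Suppose that a bounded function $\delta\ge0$ satisfies

$$
\delta(t)\le e^{-\Lambda t}\delta_0+\int_0^te^{-\Lambda(t-s)}\big[(\Lambda+\mu)\delta(s)+\delta_1\big]\,ds.
$$

Grönwall's inequality gives $\delta(t)\le e^{\mu t}(\delta_0+\delta_1t)$. By Eq. (3), this applies with $\delta_1=0$ to the supremum distance between two solutions. That distance thus grows by at most a factor $e^{\mu t}$.

Applied to $f$ and a translate of $f$, the same bound shows that $f$ is Lipschitz in $x$ with constant $K_f=(p+1)K(1+T)e^{\mu T}$. Restarting Eq. (3) at time $t$ then gives

$$
|f(t+h,x)-f(t,x)|\le K_f\,d\sqrt{2\nu h}+2\Lambda h.
$$

*Rounding.* Write each $\xi_i$ as the Gaussian quantile of a uniform variable. Replace that variable by the midpoint of its dyadic cell of length $2^{-b}$. Monotonicity of the quantile and the Gaussian tail bound give a mean error $O(\sqrt b\,2^{-b})$. Round the displacement to $b$ fractional bits.

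Couple the exact and rounded steps through the same random variables. They stop on the same event, because $t$ is a multiple of $\tau$. Their times differ by at most $\tau$, and their positions differ by $O(d(1+\sqrt{\nu T})2^{-b/2})$ in mean $\ell^1$ norm. By the regularity bounds, the exact solution satisfies Eq. (6), with $f$ on both sides, up to a uniform defect

$$
\delta_*\le\mathrm{poly}(d,K,\nu,T,\Gamma)\,e^{\mu T}2^{-b/2}.
$$

*Truncation.* The error $e_m=|f_m-f|$ obeys $e_0\le1$ and $e_m(z)\le\delta_*+\rho\,\mathbb E[\mathbf 1_{\rm react}\,e_{m-1}(z_y)]$. Iterating and using Eq. (7),

$$
e_D\le\delta_*\,\mathbb E\sum_{k\le\mathcal N}\rho^k+\rho^D\Pr(\mathcal N\ge D)\le3\Gamma e^{\mu T}\delta_*+\frac{(2\Gamma)^D}{D!}.
$$

The last term is at most $(2e\Gamma/D)^D\le2^{-D}\le\varepsilon/4$. A suitable $b=\tilde O(1)$ makes the first term, together with the error from rounding $x$, at most $\varepsilon/4$. This proves Lemma 2.

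## Appendix B: Overlap measurement

We refine an estimate of $\theta$ in stages, as in robust phase estimation [26]. Suppose that we know $\beta$ with $|\theta-\beta|\le\delta\le1$. Put $\vartheta=\theta-\beta$, $U_\beta=e^{-i\beta|R\rangle\langle R|}U$ and $k=\lfloor1/\delta\rfloor$. Equation (11) gives

$$
(U_\beta-e^{i\vartheta})\big(|R\rangle+|\chi\rangle\big)=(1-e^{i\vartheta})|\chi\rangle.
$$

Telescoping over $k$ steps, we obtain

$$
\big\|U_\beta^k|R\rangle-e^{ik\vartheta}|R\rangle\big\|\le(k|\vartheta|+2)\|\chi\|\le\frac1{20}.
$$

With $O(\log(1/q))$ Hadamard tests, estimate $\mathrm{Im}\langle R|U_\beta^k|R\rangle$ to within $1/20$, with failure probability $q$. This gives $\sin k\vartheta$ to within $1/10$. Clip the result to $[-\sin1,\sin1]$, take the arcsine and divide by $k$. Since $k\ge1/(2\delta)$, the error in $\vartheta$ is at most $1/(10k\cos1)<\delta/2$. Each stage thus halves the uncertainty.

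Start with $\beta=0$ and $\delta=2\eta^2$, and run stages $m=0,\dots,m_*-1$, where $m_*=\lceil\log_2(4/\varepsilon)\rceil$. The final uncertainty is at most $\eta^2\varepsilon/2$, so $\eta^{-2}\tan(\beta/2)$ is within $\varepsilon/2$ of $f_D$.

Give stage $m$ the failure probability $2^{m-m_*}/6$. These probabilities sum to less than $1/6$. The number of applications of $U$ is

$$
O\Big(\sum_m\eta^{-2}2^m(m_*-m+1)\Big)=O(\eta^{-2}/\varepsilon)=O(Q).
$$

## Appendix C: Circuits

*Registers.* Unfolding Eq. (9), a basis state is a history $h=(y_1,i_1;\dots;y_\ell,i_\ell)$ with $0\le\ell\le D$. The indices $i_1,\dots,i_{\ell-1}$ are slots. The last index labels a basis state of a block or of the data register. The empty history is $|R\rangle$.

We store a counter, the data register and $D$ frames of $O(db)$ bits, with unused frames set to zero. Reversible arithmetic with $\tilde O(dD+G)$ gates tests whether a string is a valid history. At the same cost it computes the current point $z_h$ and the sign $\sigma_h=\sigma_{i_1}\cdots\sigma_{i_{\ell-1}}$. With one controlled query, this implements $\mathcal C(B)$.

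*Block encoding of $A$.* We have $A=S(\hat M+E+E^\dagger)S$. The operator $\hat M$ applies $\sigma_hM_j$ to the last index of a history that ends in a block. If $h$ is empty, or ends in a slot with $\ell<D$, then

$$
E|h\rangle=\sigma_h\sum_y\sqrt{P(y|z_h)}\,|h;y,0\rangle.
$$

Otherwise $E|h\rangle=0$.

To implement $E$, flag the admissible histories, prepare the next frame and increment the counter. The waiting time needs one rotation for the event $s>T$. On the complementary event it needs $b$ more, because the bits of a geometric variable truncated at a power of two are independent. The Gaussian seeds need Hadamard gates. The label $j$ needs one evaluation of the coefficients and $O(1)$ rotations.

Thus $E$ and $\hat M$ have block encodings with constant normalization, and $S$ has one with normalization $\sqrt\Gamma$. Products and linear combinations give a block encoding of $1-iA$ with normalization $O(\Gamma)$, using $\tilde O(dD+G)$ gates.

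*Cayley transform.* We use singular vector transformation [27]. If a block-encoded matrix has all singular values at least $\sigma$, its unitary polar factor can be implemented to error $\delta$ with $O(\sigma^{-1}\log(1/\delta))$ uses of the encoding and its inverse.

The singular values of $1-iA$ are at least $1$. Its polar factor is $(1-iA)(1+A^2)^{-1/2}$, whose square is $\mathcal C(A)$. Hence $\mathcal C(A)$ costs $\tilde O(\Gamma(d\Gamma+G))$ gates and no queries.

*Finite precision.* We compute the center $a_0$ from the rounded coefficients, and define $H$ using this center and the exact rates. Equation (17) holds for any center, so the first identity in Eq. (5) stays exact. At a fixed center, the rates and the exponent are Lipschitz in the coefficients. With $\tilde O(1)$ bits the exponent therefore rises by at most $1/T$, which multiplies $W$ by at most $e$.

All remaining errors, from rotation angles and from the polar factor, add over the circuit. Logarithmically many bits make their total effect on the success probability smaller than $1/6$.
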